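\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Hom}{{\rm Hom}\,}
\newcommand{\End}{{\rm End}\,}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bD}{\overline{\mathcal{D}}}
\newcommand{\bE}{\overline{\mathcal{E}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof that quasi local vertex operators\\ generate vertex algebras}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, a short and self-contained proof is given of H.~Li's theorem
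that every quasi local subset of $\Hom(W,W((x)))$ generates a
$\Gamma$-vertex algebra with $W$ as a quasi module, for any vector space $W$
and any subgroup $\Gamma$ of $\C^{\times}$. The space of all operator-valued
formal series is localized at the nonzero polynomials, so that quasi locality
becomes commutativity and the vertex operator operations become
substitutions. One substitution formula is then shown to give both the
analogue of Dong's lemma and all three terms of the $\Gamma$-Jacobi identity.
\end{abstract}

\section{Introduction}

Commuting linear operators on a vector space $W$ generate a commutative
associative algebra which has $W$ as a module. A basic construction of vertex
algebras is an analogue of this fact, in which linear operators are replaced
by elements of $\E(W)=\Hom(W,W((x)))$ and commutativity by the relation
\begin{equation}\label{eintro}
f(x_{1},x_{2})a(x_{1})b(x_{2})=f(x_{1},x_{2})b(x_{2})a(x_{1}).
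\end{equation}
When $f$ is a power of $x_{1}-x_{2}$ this is locality, and Li proved in
\cite{Li1} that local sets generate vertex algebras (see also \cite{MN},
\cite{LL}).

The generating functions of twisted affine Lie algebras and of quantum torus
Lie algebras require other polynomials $f$. In \cite{Li2}, Li allowed $f$ to
be any nonzero polynomial and called the resulting property quasi locality.
He defined operations $\Y_{\alpha}$ for $\alpha\in\C^{\times}$ and proved the
following, for every subgroup $\Gamma$ of $\C^{\times}$. Each quasi local
subset of $\E(W)$ lies in a smallest quasi local subspace which contains the
identity operator and is closed under $\Y_{\alpha}$ for $\alpha\in\Gamma$.
Every such closed subspace, and in particular every maximal quasi local
subspace, is a $\Gamma$-vertex algebra, hence a vertex algebra, and it has $W$
as a quasi module. This is the main theorem of \cite{Li2}, Theorem 4.9, taken
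together with Corollary 4.5 and Theorems 5.4 and 6.4 there. (We use the
numbering of the arXiv version.)

The proof in \cite{Li2} has several stages. An analogue of Dong's lemma is
obtained by a residue calculation. A second and longer calculation gives weak
commutativity of the operators $\Y_{\alpha}(a,x_{1})$ and
$\Y_{\beta}(b,x_{2})$. The Jacobi identity for $\alpha=\beta=1$ is then deduced
from derivative identities and the theorem that locality implies the Jacobi
identity, and it is carried over to general $\alpha,\beta$ by dilation
identities. The main difficulty is that the polynomial needed in
(\ref{eintro}) for $a$ and a coefficient of $\Y_{\beta}(b,x_{2})c$ varies with
the coefficient.

A second method was developed in Section 2 of \cite{Li3} and Section 4 of
\cite{Li4}, in the more general setting of nonlocal vertex algebras. There a
polynomial multiple of $\Y_{1}(a,x_{1})\Y_{1}(b,x_{2})c$ is expressed through
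the product of $a$, $b$ and $c$ on $W$, with the help of an auxiliary lemma on
sums of products. Weak associativity needs a further argument, which in
\cite{Li3} uses truncated series, and closure and commutativity are separate
steps. For local logarithmic fields, Bakalov (\cite{Ba}, Section 3) proves
Dong's lemma and then derives the same kind of formula by summing a series of
differential operators, which gives the locality axiom.

In this paper we prove Li's theorem in full by a shorter route. We invert all
nonzero polynomials in the space of \emph{all} formal series with coefficients
in $\End W$. This kills the delta functions, and (\ref{eintro}) becomes the
equation $a(u)b(v)=b(v)a(u)$, in which no polynomial has to be remembered. The
operation $\Y_{\alpha}$ becomes the substitution
$\Y_{\alpha}(a,z)b=(a(u)b(x))|_{u=\alpha x+z}$. A single division by a
polynomial then shows that this substitution is not disturbed by a third
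factor:
\begin{equation}\label{eintro-key}
\big(a(u)b(v)c(x)\big)\big|_{u=\alpha v+z}
=(\Y_{\alpha}(a,z)b)(v)\,c(x)=c(x)\,(\Y_{\alpha}(a,z)b)(v).
\end{equation}
The second equality is Dong's lemma. The first equality, applied to each of the
three pairs among $a,b,c$, gives the three terms of the $\Gamma$-Jacobi
identity, for all $\alpha$ and $\beta$ at once.

Thus (\ref{eintro-key}) takes the place of the separate arguments for closure,
commutativity and associativity. The proof has no residue calculations,
truncations or polynomials depending on a coefficient. It needs no derivative
or dilation identities, no Zorn's lemma, and no theorem on equivalent axioms
for vertex algebras. Beyond elementary algebra, the only fact we quote is the
three-term identity for the formal delta function.

Several ingredients come from earlier work. The theorem, its definitions and the
factorization $f=(u-\gamma v)^{k}f_{0}$ used in Theorem \ref{tmain} are from
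\cite{Li2}. The closest earlier argument is that of \cite{Li3}, which contains
the first equality of (\ref{ecleared}) below for $\alpha=\beta=1$. Reading the
Jacobi identity as a relation among three expansions of one function goes back
to \cite{FLM} and \cite{FHL}, and Lemma \ref{ldelta} is a standard form of
that principle. The view of vertex algebras as commutative rings with
singularities is due to Borcherds (\cite{B1}, \cite{B2}). For local fields, a
direct proof of the Jacobi identity is given in \cite{MN}, and Dong's lemma is
derived from fields in several variables in \cite{BN}. What we add is the
localization of the whole space of formal series and the reduction of the
theorem to (\ref{eintro-key}).

In Section 2 we set up substitution and localization. In Section 3 we define
the operations $\Y_{\alpha}$ and prove (\ref{eintro-key}). In Section 4 we
prove the main theorem, and in Section 5 we treat the quasi module $W$.

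\section{Formal calculus and localization}

In this section we record two standard facts about formal series, and we
extend substitution to fractions with polynomial denominators.

The letters $u,v,x,z,x_{0},x_{1},x_{2}$ denote commuting formal variables.
Vector spaces are over $\C$, and a power of a binomial is expanded in
nonnegative powers of its second summand. For a vector space $M$ and a finite
set $X$ of variables, $M((X))$ is the space of series with coefficients in $M$
whose exponents are bounded below in every variable. Thus $M((x_{1},x_{2}))$ is
contained in both $M((x_{1}))((x_{2}))$ and $M((x_{2}))((x_{1}))$.

Let $\alpha\in\C^{\times}$, $v\in X$ and $u,z\notin X$. Replacing $u^{n}$ by
$(\alpha v+z)^{n}$ gives a linear map
\begin{equation}\label{esub}
M((u,X))\rightarrow M((X))[[z]],\qquad F\mapsto F|_{u=\alpha v+z}.
\end{equation}
It is defined because it preserves total degree and $F$ has only finitely many
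terms of each total degree. For the same reason, linear identities between such
substitutions need only be checked on monomials. In particular, if $M$ is a
vector space over a field $K\supset\C$, then (\ref{esub}) respects
multiplication by elements of $K((u,X))$. If a series involves further
variables, we substitute in each of its coefficients with respect to those
variables. Successive substitutions are read from left to right.

\begin{lem}\label{lorders}
Let $\alpha,\beta\in\C^{\times}$, $\gamma=\alpha\beta^{-1}$ and
$F\in M((u,v,x))$. Set
$$\tilde{F}(x_{1},x_{2})=F|_{v=\beta x+x_{2}}|_{u=\alpha x+x_{1}}
\in M((x))[[x_{1},x_{2}]].$$
Then
$$F|_{u=\alpha x+x_{1}}|_{v=\beta x+x_{2}}=\tilde{F}(x_{1},x_{2}),\qquad
F|_{u=\gamma v+x_{0}}|_{v=\beta x+x_{2}}=\tilde{F}(\gamma x_{2}+x_{0},x_{2}).$$
\end{lem}

\begin{proof}
It suffices to take $F\in\C[u^{\pm1},v^{\pm1},x^{\pm1}]$. The two sides of each
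equation are then ring homomorphisms in $F$. They agree on $u$, $v$ and $x$,
since $\gamma(\beta x+x_{2})+x_{0}=\alpha x+(\gamma x_{2}+x_{0})$.
\end{proof}

Let $\delta(z)=\sum_{n\in\Z}z^{n}$. The three-term identity for the delta
function (\cite{FHL}; \cite{LL}, Section 2.3), with $x_{2}$ rescaled by
$\gamma\in\C^{\times}$, is the binomial identity
\begin{equation}\label{edelta}
x_{0}^{-1}\delta\left(\frac{x_{1}-\gamma x_{2}}{x_{0}}\right)
-x_{0}^{-1}\delta\left(\frac{-\gamma x_{2}+x_{1}}{x_{0}}\right)
=x_{1}^{-1}\delta\left(\frac{\gamma x_{2}+x_{0}}{x_{1}}\right).
\end{equation}
We use it in the following form.

\begin{lem}\label{ldelta}
Let $A\in M((x_{1}))((x_{2}))$, $B\in M((x_{2}))((x_{1}))$ and
$C\in M((x_{2}))((x_{0}))$. Suppose that for some integer $k\ge0$ and some
$G\in M((x_{1},x_{2}))$,
\begin{equation}\label{eG}
(x_{1}-\gamma x_{2})^{k}A=G=(x_{1}-\gamma x_{2})^{k}B,\qquad
x_{0}^{k}C=G|_{x_{1}=\gamma x_{2}+x_{0}}.
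\end{equation}
Then
\begin{equation}\label{eABC}
x_{0}^{-1}\delta\left(\frac{x_{1}-\gamma x_{2}}{x_{0}}\right)A
-x_{0}^{-1}\delta\left(\frac{-\gamma x_{2}+x_{1}}{x_{0}}\right)B
=x_{1}^{-1}\delta\left(\frac{\gamma x_{2}+x_{0}}{x_{1}}\right)C.
\end{equation}
\end{lem}

\begin{proof}
The three series in (\ref{edelta}) are homogeneous, so we may multiply
(\ref{edelta}) by $G$. A shift of the summation index in $\delta$ allows us to
replace each $x_{1}^{n}$ in $G$ by $(\gamma x_{2}+x_{0})^{n}$ on the right, and
to replace $(x_{1}-\gamma x_{2})^{k}$ by $x_{0}^{k}$ on the left. By
(\ref{eG}), the result is (\ref{eABC}) multiplied by $x_{0}^{k}$.
\end{proof}

For the rest of the paper we fix a vector space $W$.

\begin{de}\label{dlocalization}
For a finite set $X$ of variables, consider the $\C[X]$-modules
$$\E_{X}=\Hom(W,W((X)))\ \subset\ \D_{X}=(\End W)[[X^{\pm1}]].$$
We denote by $\bE_{X}\subset\bD_{X}$ their localizations at the set of all
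nonzero polynomials. These are vector spaces over the field $\C(X)$.
\end{de}

The elements of $\bD_{X}$ are the fractions $F/p$ with $F\in\D_{X}$ and
$0\ne p\in\C[X]$, and $\bE_{X}$ consists of those which can be written with
$F\in\E_{X}$. Two series become equal in $\bD_{X}$ exactly when some nonzero
polynomial annihilates their difference. For one variable,
$\E_{x}=\E(W)$ is already a vector space over $\C((x))\supset\C(x)$, so
localization does not change it:
\begin{equation}\label{eone}
\bE_{x}=\E(W).
\end{equation}

Composition with (\ref{esub}) for $M=W$ gives a substitution map from
$\E_{u,X}$ to $\E_{X}[[z]]$. It extends to fractions as follows.

\begin{lem}\label{lfraction}
There is a well-defined linear map $\bE_{u,X}\rightarrow\bE_{X}((z))$ given by
\begin{equation}\label{efraction}
(F/p)|_{u=\alpha v+z}=\big(p|_{u=\alpha v+z}\big)^{-1}\,F|_{u=\alpha v+z}
\end{equation}
for $F\in\E_{u,X}$ and $0\ne p\in\C[u,X]$, the inverse being taken in the field
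$\C(X)((z))$. This map respects multiplication by polynomials.
\end{lem}

\begin{proof}
The space $\bE_{X}((z))$ is a vector space over $\C(X)((z))$. Let
$p\in\C[u,X]$ act on it as $p|_{u=\alpha v+z}$. On polynomials the substitution
is an invertible linear change of variables, so every nonzero $p$ acts
invertibly. Hence the $\C[u,X]$-linear map
$\E_{u,X}\rightarrow\E_{X}[[z]]\rightarrow\bE_{X}((z))$ extends to the
localization.
\end{proof}

\begin{rem}
The map $\D_{X}\rightarrow\bD_{X}$ has a large kernel; for instance it kills
$\delta(u/v)$ when $u,v\in X$. Accordingly, in $\bD_{X}((z))$ we shall take
coefficients with respect to $z$ only. We return to actual series through
(\ref{eone}), when just one localized variable is left.
\end{rem}

\section{The operations $\Y_{\alpha}$ on $\E(W)$}

In this section we express the operations of \cite{Li2} as substitutions and
prove the key formula. We write $a$ or $a(x)$ for an element of $\E(W)$, and
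$1_{W}$ for the identity operator.

\begin{de}\label{dquasi}
A pair $a,b\in\E(W)$ is \emph{quasi local} if
\begin{equation}\label{equasi}
f(u,v)a(u)b(v)=f(u,v)b(v)a(u)
\end{equation}
for some nonzero $f\in\C[u,v]$, that is, if $a(u)b(v)=b(v)a(u)$ in
$\bD_{u,v}$. A subset of $\E(W)$ is \emph{quasi local} if every pair of its
elements, distinct or not, is quasi local.
\end{de}

The second form of the condition is bilinear, so the span of a quasi local set
is quasi local. When (\ref{equasi}) is applied to a vector of $W$, the left side
has exponents bounded below in $v$ and the right side has exponents bounded
below in $u$. Hence $f(u,v)a(u)b(v)\in\E_{u,v}$, and $a(u)b(v)\in\bE_{u,v}$. By
Lemma \ref{lfraction} and (\ref{eone}), the following definition makes sense.

\begin{de}\label{dY}
For a quasi local pair $a,b$ and for $\alpha\in\C^{\times}$, set
\begin{equation}\label{eY}
\Y_{\alpha}(a,z)b=\sum_{n\in\Z}(a_{(\alpha,n)}b)\,z^{-n-1}
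=\big(a(u)b(x)\big)\big|_{u=\alpha x+z}\ \in\ \E(W)((z)).
\end{equation}
\end{de}

This is bilinear in $a$ and $b$. For any $f$ as in (\ref{equasi}), formula
(\ref{efraction}) gives
\begin{equation}\label{eY-explicit}
\Y_{\alpha}(a,z)b
=f(\alpha x+z,x)^{-1}\big(f(u,x)a(u)b(x)\big)\big|_{u=\alpha x+z},
\end{equation}
with the inverse in $\C(x)((z))\subset\C((x))((z))$. So $\Y_{\alpha}$ is exactly
the operation of \cite{Li2}, Definition 3.4.

The key formula is part (b) of the next result.

\begin{prop}\label{pkey}
Let $a,b,c\in\E(W)$ be such that the pairs $(a,b)$, $(a,c)$ and $(b,c)$ satisfy
(\ref{equasi}) with nonzero polynomials $f$, $g$ and $h$, respectively. Set
$$P=f(u,v)g(u,x)h(v,x),\qquad F=P\,a(u)b(v)c(x).$$

(a) The series $F$ lies in $\E_{u,v,x}$, and the product of $a(u)$, $b(v)$ and
$c(x)$ in any order equals $F/P$ in $\bD_{u,v,x}$.

(b) Let $\alpha\in\C^{\times}$ and $\psi(x,z)=\Y_{\alpha}(a,z)b$. Then in
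$\bD_{v,x}((z))$ we have
\begin{equation}\label{ekey}
\big(a(u)b(v)c(x)\big)\big|_{u=\alpha v+z}=\psi(v,z)c(x)=c(x)\psi(v,z).
\end{equation}
In particular, $a_{(\alpha,n)}b$ and $c$ are quasi local for every $n\in\Z$.
\end{prop}

\begin{proof}
In the presence of $P$, any two adjacent factors can be interchanged, so $F$
does not depend on their order. Putting each factor in turn on the right, we
see that for $w\in W$ the exponents of $Fw$ are bounded below in each variable.
This proves (a).

Let $H=f(u,v)a(u)b(v)\in\E_{u,v}$, so that
$$F=g(u,x)h(v,x)\,H\,c(x)=g(u,x)h(v,x)\,c(x)\,H.$$
Substitute $u=\alpha v+z$ in the coefficient of each power of $x$. Substitution
commutes with composition on either side by a coefficient of $c(x)$, and
$H|_{u=\alpha v+z}=f(\alpha v+z,v)\psi(v,z)$ by (\ref{eY-explicit}). Therefore
\begin{equation}\label{ebefore}
F|_{u=\alpha v+z}=\big(P|_{u=\alpha v+z}\big)\,\psi(v,z)c(x)
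=\big(P|_{u=\alpha v+z}\big)\,c(x)\psi(v,z)
\end{equation}
in $\D_{v,x}((z))$. Now pass to $\bD_{v,x}((z))$, which is a vector space over
$\C(v,x)((z))$, and divide by the nonzero scalar $P|_{u=\alpha v+z}$. This
gives (\ref{ekey}). The coefficient of $z^{-n-1}$ in its second equality is the
last assertion.
\end{proof}

\section{Vertex algebras generated by quasi local subsets}

In this section we deduce from Proposition \ref{pkey} that closed quasi local
subspaces exist and that they are $\Gamma$-vertex algebras. We fix a subgroup
$\Gamma$ of $\C^{\times}$.

\begin{de}
A quasi local subspace $U$ of $\E(W)$ is \emph{$\Y_{\Gamma}$-closed} if
$a_{(\alpha,n)}b\in U$ for all $a,b\in U$, $\alpha\in\Gamma$ and $n\in\Z$.
\end{de}

\begin{coro}\label{cclosure}
Every quasi local subset $S$ of $\E(W)$ lies in a smallest
$\Y_{\Gamma}$-closed quasi local subspace $\<S\>_{\Gamma}$ containing $1_{W}$.
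A maximal quasi local subspace of $\E(W)$ is $\Y_{\Gamma}$-closed and contains
$1_{W}$.
\end{coro}

\begin{proof}
For a quasi local set $T$, let $T'$ be the span of $T$ and of the products
$a_{(\alpha,n)}b$ with $a,b\in T$, $\alpha\in\Gamma$ and $n\in\Z$. By
Proposition \ref{pkey}, each product is quasi local with each element of $T$.
We may therefore apply the proposition again with a product in the role of $c$,
and we find that any two products are quasi local. So $T'$ is quasi local.
Starting from $T=S\cup\{1_{W}\}$, the union of $T\subset T'\subset
T''\subset\cdots$ is the required subspace. If $U$ is maximal, then
$U\subset\<U\>_{\Gamma}$ forces $U=\<U\>_{\Gamma}$.
\end{proof}

We recall the following notion from \cite{Li2}.

\begin{de}\label{dgamma}
A \emph{$\Gamma$-vertex algebra} is a vector space $V$ with a vector
${\bf 1}$ and linear maps $Y_{\alpha}(\cdot,z):V\rightarrow\Hom(V,V((z)))$ for
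$\alpha\in\Gamma$, subject to the following conditions for all $a,b,c\in V$ and
$\alpha,\beta\in\Gamma$:
\begin{equation}\label{evacuum}
Y_{\alpha}({\bf 1},z)a=a,\qquad Y_{\alpha}(a,z){\bf 1}\in V[[z]],\qquad
Y_{1}(a,z){\bf 1}|_{z=0}=a,
\end{equation}
and, with $\gamma=\alpha\beta^{-1}$, the \emph{$\Gamma$-Jacobi identity}
\begin{align}\label{ejacobi}
&x_{0}^{-1}\delta\left(\frac{x_{1}-\gamma x_{2}}{x_{0}}\right)
Y_{\alpha}(a,x_{1})Y_{\beta}(b,x_{2})c\nonumber\\
&\qquad-x_{0}^{-1}\delta\left(\frac{-\gamma x_{2}+x_{1}}{x_{0}}\right)
Y_{\beta}(b,x_{2})Y_{\alpha}(a,x_{1})c\nonumber\\
&=x_{1}^{-1}\delta\left(\frac{\gamma x_{2}+x_{0}}{x_{1}}\right)
Y_{\beta}(Y_{\gamma}(a,x_{0})b,x_{2})c.
\end{align}
\end{de}

For $\alpha=\beta=1$ these are the axioms of a vertex algebra
$(V,Y_{1},{\bf 1})$. We can now prove Li's main theorem.

\begin{thm}\label{tmain}
Let $U$ be a $\Y_{\Gamma}$-closed quasi local subspace of $\E(W)$ containing
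$1_{W}$. Then $(U,\{\Y_{\alpha}\}_{\alpha\in\Gamma},1_{W})$ is a
$\Gamma$-vertex algebra, in which
\begin{equation}\label{ecreation}
\Y_{\alpha}(a,z)1_{W}=e^{\alpha^{-1}z\frac{d}{dx}}\big(a(\alpha x)\big)
\quad\mbox{for }a\in U,\ \alpha\in\Gamma.
\end{equation}
In particular, $(U,\Y_{1},1_{W})$ is a vertex algebra. These assertions hold
for $U=\<S\>_{\Gamma}$, where $S$ is any quasi local subset of $\E(W)$, and for
every maximal quasi local subspace $U$.
\end{thm}

\begin{proof}
Taking $f=1$ in (\ref{eY-explicit}) we get $\Y_{\alpha}(1_{W},z)a=a$ and
$\Y_{\alpha}(a,z)1_{W}=a(\alpha x+z)$. This gives (\ref{evacuum}) and, by
Taylor's formula, (\ref{ecreation}). In view of Corollary \ref{cclosure}, it
remains to prove (\ref{ejacobi}).

Let $a,b,c\in U$, $\alpha,\beta\in\Gamma$ and $\gamma=\alpha\beta^{-1}$. Take
$f,g,h,P,F$ as in Proposition \ref{pkey}, and let
$\Phi=F/P\in\bE_{u,v,x}$. Since $\Phi$ is the product of $a(u)$, $b(v)$ and
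$c(x)$ in any order, (\ref{ekey}) applies to each of the three pairs:
\begin{align*}
\Phi|_{v=\beta x+x_{2}}&=a(u)\,(\Y_{\beta}(b,x_{2})c)(x),\\
\Phi|_{u=\alpha x+x_{1}}&=b(v)\,(\Y_{\alpha}(a,x_{1})c)(x),\\
\Phi|_{u=\gamma v+x_{0}}&=(\Y_{\gamma}(a,x_{0})b)(v)\,c(x).
\end{align*}
On the right, each coefficient with respect to $x_{2}$, $x_{1}$ or $x_{0}$ is a
product of two elements of $U$. So by the definition (\ref{eY}), one more
substitution produces the three terms of (\ref{ejacobi}):
\begin{align*}
A&:=\Y_{\alpha}(a,x_{1})\Y_{\beta}(b,x_{2})c
=\Phi|_{v=\beta x+x_{2}}|_{u=\alpha x+x_{1}}
&&\in\E(W)((x_{1}))((x_{2})),\\
B&:=\Y_{\beta}(b,x_{2})\Y_{\alpha}(a,x_{1})c
=\Phi|_{u=\alpha x+x_{1}}|_{v=\beta x+x_{2}}
&&\in\E(W)((x_{2}))((x_{1})),\\
C&:=\Y_{\beta}(\Y_{\gamma}(a,x_{0})b,x_{2})c
=\Phi|_{u=\gamma v+x_{0}}|_{v=\beta x+x_{2}}
&&\in\E(W)((x_{2}))((x_{0})).
\end{align*}
Apply the same double substitutions to the equation $P\Phi=F$. With the
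notation of Lemma \ref{lorders}, we have $\tilde{F}\in\E(W)[[x_{1},x_{2}]]$,
and Lemmas \ref{lorders} and \ref{lfraction} give
\begin{equation}\label{ecleared}
\tilde{P}A=\tilde{F}=\tilde{P}B,\qquad
\tilde{P}(\gamma x_{2}+x_{0},x_{2})\,C=\tilde{F}(\gamma x_{2}+x_{0},x_{2}).
\end{equation}

Write $f=(u-\gamma v)^{k}f_{0}$, where $k\ge0$ and $f_{0}$ is a polynomial with
$f_{0}(\gamma v,v)\ne0$. Then $\tilde{P}=(x_{1}-\gamma x_{2})^{k}Q$, where
$$Q=f_{0}(\alpha x+x_{1},\beta x+x_{2})\,g(\alpha x+x_{1},x)\,
h(\beta x+x_{2},x).$$
Let $K=\C((x))$. The first factor of $Q$ is invertible in $K[[x_{1},x_{2}]]$,
because its constant term $f_{0}(\alpha x,\beta x)$ is nonzero. The other two
are nonzero elements of the fields $K((x_{1}))$ and $K((x_{2}))$. So $Q$ is a
unit of the ring $K((x_{1},x_{2}))$. This ring acts on the spaces containing
$A$ and $B$ and, through the substitution $x_{1}=\gamma x_{2}+x_{0}$, on the
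space containing $C$. Multiplying (\ref{ecleared}) by $Q^{-1}$ we obtain
(\ref{eG}) with $G=Q^{-1}\tilde{F}\in\E(W)((x_{1},x_{2}))$. Now
(\ref{ejacobi}) follows from Lemma \ref{ldelta}.
\end{proof}

\begin{rem}
The same argument gives the explicit polynomials found in \cite{Li2}. First,
(\ref{eG}) shows that
$(x_{1}-\gamma x_{2})^{k}[\Y_{\alpha}(a,x_{1}),\Y_{\beta}(b,x_{2})]=0$ on $U$,
where $k$ is the multiplicity of $u-\gamma v$ in $f$. This is Proposition 4.8
there. Second, the commutator $[\psi(v,z),c(x)]$ lies in
$\E_{v}[[x^{\pm1}]]((z))$, on which $f(\alpha v+z,v)$ acts invertibly. So by
(\ref{ebefore}) it is annihilated by $g(\alpha v+z,x)h(v,x)$. To invert
$g(\alpha v+z,x)$ as a power series in $z$, it is enough to invert
$g(\alpha v,x)$. Hence for each $n$ there is an $m\ge0$ with
$$g(\alpha v,x)^{m}h(v,x)\,[(a_{(\alpha,n)}b)(v),c(x)]=0.$$
In particular, if the polynomials for $S$ can be taken to be products of
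factors $u-\lambda v$ with $\lambda\in\Gamma$, then the construction in
Corollary \ref{cclosure} shows the same for $\<S\>_{\Gamma}$ (cf.\ \cite{Li2},
Corollary 4.7).
\end{rem}

\section{The quasi module structure on $W$}

In this section we complete the proof of Li's result by applying Lemma
\ref{ldelta} once more. The following notion is also from \cite{Li2}.

\begin{de}
A \emph{quasi module} for a $\Gamma$-vertex algebra $V$ is a vector space $W$
with linear maps $Y^{W}_{\alpha}(\cdot,x):V\rightarrow\E(W)$ for
$\alpha\in\Gamma$, which send ${\bf 1}$ to $1_{W}$ and have the following
property. For $a,b\in V$ there is a nonzero polynomial $f$ such that, for all
$\alpha,\beta\in\Gamma$ and with $\gamma=\alpha\beta^{-1}$,
\begin{align}\label{emodule}
&x_{0}^{-1}\delta\left(\frac{x_{1}-\gamma x_{2}}{x_{0}}\right)
f(x_{1},x_{2})Y^{W}_{\alpha}(a,x_{1})Y^{W}_{\beta}(b,x_{2})\nonumber\\
&\qquad-x_{0}^{-1}\delta\left(\frac{-\gamma x_{2}+x_{1}}{x_{0}}\right)
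f(x_{1},x_{2})Y^{W}_{\beta}(b,x_{2})Y^{W}_{\alpha}(a,x_{1})\nonumber\\
&=x_{1}^{-1}\delta\left(\frac{\gamma x_{2}+x_{0}}{x_{1}}\right)
f(x_{1},x_{2})Y^{W}_{\beta}(Y_{\gamma}(a,x_{0})b,x_{2}).
\end{align}
The case $\Gamma=\{1\}$ defines a quasi module for a vertex algebra.
\end{de}

\begin{thm}\label{tmodule}
Let $U$ be as in Theorem \ref{tmain}, and set $Y^{W}_{\alpha}(a,x)=a(x)$ for
$a\in U$ and $\alpha\in\Gamma$. Then $W$ is a quasi module for the
$\Gamma$-vertex algebra $U$, and hence for the vertex algebra
$(U,\Y_{1},1_{W})$. In (\ref{emodule}) one may take any nonzero polynomial $f$
which satisfies (\ref{equasi}).
\end{thm}

\begin{proof}
The condition on the vacuum vector holds by definition. Let $a,b\in U$ and
$w\in W$, let $f$ satisfy (\ref{equasi}), and set
$$G=f(x_{1},x_{2})a(x_{1})b(x_{2})w=f(x_{1},x_{2})b(x_{2})a(x_{1})w
\in W((x_{1},x_{2})).$$
By (\ref{eY-explicit}),
$$C:=G|_{x_{1}=\gamma x_{2}+x_{0}}
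=f(\gamma x_{2}+x_{0},x_{2})\,(\Y_{\gamma}(a,x_{0})b)(x_{2})\,w.$$
Apply Lemma \ref{ldelta} with $k=0$ and $A=B=G$. On the right side of
(\ref{eABC}), the delta function allows us to replace
$f(\gamma x_{2}+x_{0},x_{2})$ by $f(x_{1},x_{2})$. The result is
(\ref{emodule}) applied to $w$.
\end{proof}

\begin{thebibliography}{FLM}

\bibitem[Ba]{Ba} B. Bakalov, Twisted logarithmic modules of vertex algebras,
{\em Comm. Math. Phys.} {\bf 345} (2016), 355--383; arXiv:1504.06381.

\bibitem[BN]{BN} B. Bakalov and N. M. Nikolov, Jacobi identity for vertex
algebras in higher dimensions, {\em J. Math. Phys.} {\bf 47} (2006), 053505;
arXiv:math-ph/0601012.

\bibitem[B1]{B1} R. E. Borcherds, Vertex algebras, in: {\em Topological Field
Theory, Primitive Forms and Related Topics}, Progress in Math. {\bf 160},
Birkh\"auser, 1998, 35--77; arXiv:q-alg/9706008.

\bibitem[B2]{B2} R. E. Borcherds, Quantum vertex algebras, {\em Adv. Stud.
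Pure Math.} {\bf 31} (2001), 51--74; arXiv:math/9903038.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, {\em On Axiomatic
Approaches to Vertex Operator Algebras and Modules}, Mem. Amer. Math. Soc.
{\bf 104}, no. 494, 1993.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex Operator
Algebras and the Monster}, Pure and Applied Math. {\bf 134}, Academic Press,
1988.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator
Algebras and Their Representations}, Progress in Math. {\bf 227},
Birkh\"auser, 2004.

\bibitem[Li1]{Li1} H. Li, Local systems of vertex operators, vertex
superalgebras and modules, {\em J. Pure Appl. Algebra} {\bf 109} (1996),
143--195.

\bibitem[Li2]{Li2} H. Li, A new construction of vertex algebras and quasi
modules for vertex algebras, {\em Adv. Math.} {\bf 202} (2006), 232--286;
arXiv:math/0404110.

\bibitem[Li3]{Li3} H. Li, Nonlocal vertex algebras generated by formal vertex
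operators, {\em Selecta Math. (N.S.)} {\bf 11} (2005), 349--397;
arXiv:math/0502244.

\bibitem[Li4]{Li4} H. Li, Quantum vertex algebras and their
$\phi$-coordinated quasi modules, arXiv:0906.2710.

\bibitem[MN]{MN} A. Matsuo and K. Nagatomo, On axioms for a vertex algebra and
the locality of quantum fields, arXiv:hep-th/9706118.

\end{thebibliography}

\end{document}
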